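# Irreducible even 4-manifolds with fundamental group of order two: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two main theorems of Arabadji and Morgan on irreducible 4-manifolds with fundamental group $\mathbb Z/2$ and even intersection form. One construction is applied to two inputs: the K3 surface, and a signature zero manifold that we build by a single fiber sum. The proof also covers the infinite families that their paper leaves open, apart from finitely many cases.

## 1. Introduction

A closed smooth 4-manifold is *irreducible* if, in every smooth connected sum decomposition, one summand is homeomorphic to $S^4$. Say that a form is *realized* if it is the intersection form of a closed, oriented, irreducible 4-manifold with fundamental group $\mathbb Z/2$. Arabadji and Morgan [AM, Theorems 1.1 and 1.2] proved the following, for integers $a,b\ge0$.

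**(A)** For all but 17 pairs with $b\ge 4a-1$, the form $2a(\pm E_8)\oplus bH$ is realized by a spin manifold.

**(B)** Consider the pairs with $b$ odd, $a\neq0$ and $b\ge 2a-1$, together with those with $b$ even, $a\notin\{0,1,2,4,6,8\}$ and $b>2a+6$. For all but 24 of them, $a(\pm E_8)\oplus bH$ is realized by a non-spin manifold.

Many spin cases with $b$ odd are due to Torres [To]. The proof in [AM] assembles more than a dozen families. It uses the manifolds of Park–Szabó [PS] and Baykur–Hamada [BH], several Lefschetz fibrations of higher genus, and Luttinger surgeries.

In signature zero, Baykur [Ba] has since found much smaller examples. He obtains an exotic $\#_3(S^2\times S^2)$ by a fiber sum and eight Luttinger surgeries, and he also treats finite cyclic fundamental groups. See also [APY].

We prove the following.

**Theorem 1.** *Let $a,b\ge0$ be integers such that*
$$a\ge2\ \text{ and }\ b\ge 2a-1,\qquad\text{or}\qquad b\ge 2a+9 .$$
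*Then $a(\pm E_8)\oplus bH$ is realized by a non-spin manifold. If $a$ is even, it is also realized by a spin manifold. In all cases the universal cover is spin and symplectic.*

This implies (A) and (B). In (A) it omits only the nine pairs $(0,b)$ with $b\le8$. In (B) it omits only the five pairs $(1,b)$ with $b\le 9$ odd. The constructions of [AM] reach none of these pairs.

**What is new.** The main contribution is the proof, which rests on two simplifications.

* One construction (Proposition 6) handles the spin and non-spin cases, all signatures, and both parities of $b$. The spin type is tracked by the single equation $w_2=\epsilon u^2$.
* The signature zero input (Proposition 8) is a fiber sum of two surface bundles. Its fundamental group is killed by three kinds of monodromy relation on each side.

We use no Luttinger surgery and no earlier geography theorem. In particular, we use no result of [AM], [PS], [BH] or [Ba].

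Theorem 1 also contains infinite non-spin families with $b$ even that are left open in [AM] and are, to my knowledge, new. These are the families with $a\in\{1,2,4,6,8\}$, and those with $a\geq 2$ even and $2a\le b\le2a+6$. For $a=0$ I claim only a simpler proof.

**Borrowed ideas.** Step 1 of Proposition 6 is a form of the $\mathbb Z_2$-construction of Baykur, Stipsicz and Szabó [BSS], which is also used in [AM]. Lemma 5 follows Fintushel and Stern [FS1, FS2]. The diagonal of a product of genus two surfaces is also used in [Ba], in a different fiber sum. Twisted sums that exchange fibers and sections appear in [Ak].

## 2. Standard tools

Closed 4-manifolds are smooth, connected and oriented. We write $e$ for the Euler characteristic, $\sigma$ for the signature, and $\nu$ for an open tubular neighborhood.

Let $\Sigma_i\subset X_i$, $i=1,2$, be closed orientable surfaces of genus $g$ and square zero, identified by a diffeomorphism. A *fiber sum* $X$ is obtained by gluing $X_1\setminus\nu\Sigma_1$ to $X_2\setminus\nu\Sigma_2$ by an orientation-reversing circle bundle isomorphism covering that diffeomorphism. We call the choice of this isomorphism the *framing*. We use three known facts.

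**(F1)** We have $e(X)=e(X_1)+e(X_2)+4g-4$ and $\sigma(X)=\sigma(X_1)+\sigma(X_2)$. If $X_1$ and $X_2\setminus\Sigma_2$ are simply connected, then so is $X$, by van Kampen's theorem.

**(F2)** (Gompf [Go].) If the $X_i$ and $\Sigma_i$ are symplectic, then $X$ is symplectic for every framing. Outside small neighborhoods of the $\Sigma_i$, its form agrees with constant multiples of the given forms. The identification of the $\Sigma_i$ may reverse orientation, because $\omega$ and $-\omega$ orient a 4-manifold in the same way.

If the identification preserves orientation, then symplectic surfaces $D_i\subset X_i$ that meet $\Sigma_i$ once, transversally and positively, can be joined to a symplectic surface $D_1\#D_2\subset X$ of square $D_1^2+D_2^2$.

**(F3)** (Hamilton–Kotschick [HK].) A simply connected minimal symplectic 4-manifold is irreducible. A spin manifold is minimal, since it has no class of square $-1$.

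The next two lemmas are small variations on [Go, Lemma 1.6 and Proposition 1.2].

**Lemma 2.** *In a closed symplectic 4-manifold, consider either one oriented Lagrangian torus with nonzero real homology class, or two oriented Lagrangian tori meeting transversally in one point. A small perturbation of $\omega$ makes the tori symplectic, with the given orientations.*

*Proof.* Lagrangian tori have square zero, so in both cases the classes are linearly independent. Choose a closed 2-form $\eta$ with integral 1 on each torus. On each torus, $\eta$ differs from an area form by the differential of a 1-form. By transversality, these 1-forms are restrictions of a single 1-form on the ambient manifold. So we may assume that $\eta$ restricts to an area form on each torus. Take $\omega+t\eta$ with $t>0$ small. ∎

**Lemma 3.** *Fix $\epsilon\in\{0,1\}$. Let $u_i\in H^1(X_i;\mathbb Z/2)$ agree on $\Sigma_1=\Sigma_2=\Sigma$, and suppose that $w_2(X_i)=\epsilon u_i^2$. Then for a suitable framing $w_2(X)=\epsilon u^2$, where $u$ is the class obtained by gluing $u_1$ and $u_2$. In particular, a fiber sum of spin manifolds is spin for a suitable framing.*

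*Proof.* Let $L_i$ be the real line bundle with $w_1(L_i)=u_i$. The hypothesis says that $TX_i\oplus L_i^{\oplus2\epsilon}$ has a spin structure. On the gluing hypersurface, the two spin structures differ by a class $\xi\in H^1(\Sigma\times S^1;\mathbb Z/2)$.

This class vanishes on the meridian, because each structure extends over its normal disk. So $\xi$ is the reduction of the class of a map $k\colon\Sigma\to S^1$. Rotating the framing by $k$ adds this reduction to $\xi$. The two spin structures then glue to one on $TX\oplus L^{\oplus2\epsilon}$, where $w_1(L)=u$. ∎

**All framings below are chosen by Lemma 3.** No other argument depends on them.

**Lemma 4.** *Let $\widetilde X\to X$ be a double cover with class $u\in H^1(X;\mathbb Z/2)$, where $\widetilde X$ is simply connected and spin. Then $u^2\ne0$, $w_2(X)\in\{0,u^2\}$, and the intersection form of $X$ is even. If $\widetilde X$ is symplectic, then $X$ is irreducible.*

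*Proof.* The first two claims follow from the Gysin sequence with $\mathbb Z/2$ coefficients,
$$0=H^1(\widetilde X)\to H^1(X)\xrightarrow{\ \cup u\ }H^2(X)\to H^2(\widetilde X).$$
The class $u^2=Sq^1u$ is the reduction of an integral torsion class, so it vanishes on integral homology. By Wu's formula, the form is even.

Now let $\widetilde X$ be symplectic and $X=U\#V$. Since $\pi_1(X)=\mathbb Z/2$, we may assume that $V$ is simply connected. Then $\widetilde X=(\widetilde U\#V)\#V$, and (F3) forces $b_2(V)=0$. By Freedman's theorem, $V$ is homeomorphic to $S^4$. ∎

**The Enriques surface.** Let $\mathbb T=\mathbb C/\mathbb Z[i]$, and view the K3 surface as the resolution of $(\mathbb T\times\mathbb T)/\pm1$. It is Kähler, spin and simply connected, with $(e,\sigma)=(24,-16)$; see [GS, Chapter 3]. The image $\Phi$ of $\mathbb T\times\{\frac14\}$ is a symplectic torus of square zero. It meets the sphere coming from $\{0\}\times\mathbb T$ once, so its complement is simply connected.

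The map $(z,w)\mapsto(z+\frac12,\frac12-w)$ induces a free holomorphic involution of K3, which acts on $\Phi$ by a translation. The quotient $N$ is an Enriques surface, with $(e,\sigma)=(12,-8)$. By Rokhlin's theorem and Lemma 4, $w_2(N)=u^2$. The image $\overline\Phi\subset N$ of $\Phi$ is a torus of square zero on which $u\neq0$.

## 3. The construction

**Definition.** A *block* is a closed spin symplectic 4-manifold $C$ containing two symplectic tori $T,T'$ of square zero, such that $T$ and $T'$ meet once, transversally and positively, and $C\setminus(T\cup T')$ is simply connected.

**Lemma 5.** *Let $C$ be a block and let $g\ge1$. There is a closed spin symplectic 4-manifold $P$, with the same $e$ and $\sigma$ as $C$, that contains a symplectic surface of genus $g$ and square zero with simply connected complement.*

*Proof.* For $g=1$, take $T'\subset C$.

For $g\ge2$, let $K$ be a fibered knot of genus $g-1$, and let $Y$ be the result of zero surgery on $K$. Then $S^1\times Y$ is spin and has $e=\sigma=0$. It fibers over the torus, with a fiber $D$ of genus $g-1$. It has a section $T_K$ of square zero, the product of $S^1$ with the core of the surgery. By Thurston's construction [Th], it has a symplectic form for which $D$ and $T_K$ are symplectic.

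Let $P$ be the fiber sum of $C$ and $S^1\times Y$ along $T=T_K$. By (F2), it contains the symplectic surface $T'\#D$, of genus $g$ and square zero. The complement of this surface is the union of
$$C\setminus(\nu T\cup T')\qquad\text{and}\qquad \bigl(S^1\times(S^3\setminus\nu K)\bigr)\setminus D$$
along a connected set. The first piece is simply connected. The group of the second is normally generated by the $S^1$ factor, a meridian of $K$, and a meridian of $D$. All three loops can be taken in the common boundary, so the union is simply connected. ∎

**Proposition 6.** *Let $C$ be a block, let $m,n\ge0$, and let $\epsilon\in\{0,1\}$, with $m$ even if $\epsilon=0$. There is an irreducible 4-manifold $X$ with $\pi_1(X)=\mathbb Z/2$, even intersection form, and*
$$e(X)=e(C)+2n+12m,\qquad \sigma(X)=\sigma(C)-8m .$$
*It is spin exactly when $\epsilon=0$. Its universal cover is spin and symplectic.*

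*Proof.* **Step 1: the case $m=0$.** Let $\Sigma\subset\mathbb R^3$ be a surface of genus $g=n+1$, obtained as the boundary of a thickened disk with $g$ holes in the $xy$-plane. Choose it invariant under the three coordinate reflections. Put
$$r=\operatorname{diag}(1,1,-1)\ \text{ if }\epsilon=0,\qquad r=-I\ \text{ if }\epsilon=1 .$$
Then $\tau(p,q)=(-p,rq)$ is a free, orientation-preserving involution of $S^2\times\Sigma$. The quotient $M$ has $e=2-2g$ and $\sigma=0$. Let $u$ and $L$ be the class and the real line bundle of this double cover.

The involution is the restriction of a linear map of $\mathbb R^6$ whose eigenvalue $-1$ has multiplicity $4+2\epsilon$. It preserves the two outward normal fields of $S^2\times\Sigma$. Hence $TM$ is stably isomorphic to $L^{\oplus(4+2\epsilon)}$, and
$$w_2(M)=\binom{4+2\epsilon}{2}u^2=\epsilon u^2 .$$

The surface $\{\text{north pole}\}\times\Sigma$ embeds in $M$, and $u$ vanishes on it. Let $X_0$ be the fiber sum of $M$, along this surface, with the manifold $P$ of Lemma 5. Then
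$$w_2(X_0)=\epsilon u^2,\qquad e(X_0)=e(C)+2n,\qquad \sigma(X_0)=\sigma(C).$$
The double cover $\widetilde X_0$ is the fiber sum of $S^2\times\Sigma$ with two copies of $P$, one at each pole. It is simply connected by (F1) and symplectic by (F2).

**Step 2: an invariant torus.** Let $c$ be the outer component of $\Sigma\cap\{z=0\}$. It is a nonseparating curve, and $r$ preserves it together with its orientation. So
$$\widetilde R=(\text{equator})\times c\subset\widetilde X_0$$
is a Lagrangian torus. It double covers a torus $R\subset X_0$ of square zero, on which $u\ne0$.

Choose a curve $c'\subset\Sigma$ meeting $c$ once. The product of an arc of longitude with $c'$ is a cylinder that meets $\widetilde R$ once. Its two ends are null-homotopic in the two copies of $P\setminus\nu\Sigma$. Capping them off gives a cycle with intersection number $\pm1$ with $\widetilde R$.

By Lemma 2, we may therefore assume that $\widetilde R$ is symplectic. Then so is every torus $C^1$-close to it. We do not need the symplectic form to be equivariant.

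**Step 3: changing the signature.**

* If $\epsilon=1$, take $m$ nearby parallel copies of $R$. Along each, form the fiber sum with $(N,\overline\Phi)$. Identify the tori so that the nonzero restrictions of $u$ correspond.
* If $\epsilon=0$, take the images in $X_0$ of $m/2$ tori $\ell\times c$, where the $\ell$ are circles of latitude just north of the equator. The class $u$ vanishes on them. Along each, form the fiber sum with $(K3,\Phi)$.

The result $X$ has the stated $e$ and $\sigma$, and $w_2(X)=\epsilon u^2$ by Lemma 3.

In both cases the double cover $\widetilde X$ is a fiber sum of $\widetilde X_0$ with $m$ copies of $(K3,\Phi)$, along disjoint tori close to $\widetilde R$. So $\widetilde X$ is simply connected and symplectic. It is spin because $u$ pulls back to zero. Lemma 4 gives the remaining claims. ∎

## 4. Two blocks

If two symplectic surfaces meet transversally and positively at a point, their union can be *smoothed* there to a symplectic surface. Locally, this replaces $\{zw=0\}$ by the annulus $\{zw=\delta\}$. The complement of this annulus in a ball has cyclic fundamental group, generated by a meridian.

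**Proposition 7.** *The K3 surface is a block.*

*Proof.* Take an elliptic fibration of K3 with a nodal fiber and a section $S$, which is a sphere of square $-2$. Let $T$ and $F$ be distinct regular fibers. The smoothing $T'$ of $S\cup F$ is a symplectic torus of square zero that meets $T$ once, positively.

The group of $K3\setminus(T\cup T')$ is normally generated by the meridians of $T$ and $T'$. The nodal fiber is an immersed sphere that misses $T$ and meets $T'$ once, so the meridian of $T'$ is trivial. A generic small perturbation of $S$ is a sphere meeting $T$ once. So the meridian of $T$ is a product of conjugates of meridians of $T'$, and it is trivial too. ∎

**Proposition 8.** *There is a block with $e=20$ and $\sigma=0$.*

The idea is to glue two surface bundles along a smoothed union of a section and a fiber. Each bundle makes certain section loops commute with the corresponding fiber loops. In the other bundle, those same commutators are conjugate to generators.

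### Construction

Let $Q$ be a closed surface of genus two with an area form. Let $\alpha_1,\beta_1,\alpha_2,\beta_2$ be the standard simple loops generating $\pi_1(Q,o)$. Choose simple closed curves $A_i$ and $B_i$ that miss $o$ and are freely homotopic to $\alpha_i$ and $\beta_i$. Arrange that, away from $o$, the only intersections among these eight curves are single transverse points of
$$A_i\cap B_i,\qquad \alpha_i\cap B_i,\qquad \beta_i\cap A_i\qquad(i=1,2).$$
The *near side* of $B_i$ is the side from which $\alpha_i$ arrives. Define products of Dehn twists
$$f_1=t_{B_1}t_{A_2},\qquad f_2=t_{B_2}t_{A_1}.$$
Take each twist to preserve area and to be supported in a thin annulus beside its curve. For $B_i$, put the annulus on the near side. Thus $f_1$ is the identity near $B_1\cup A_2$, and $f_2$ is the identity near $B_2\cup A_1$.

View $Q\times Q$ as a bundle over the first factor. For $i=1,2$, cut it along $B_i\times Q$ and reglue, so that $f_i$ is applied to the fiber on crossing $B_i$ from the near side. Call the resulting surface bundle $E$. It has the following properties.

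* **Invariants.** The product symplectic form descends to $E$. We have $e(E)=4$, and $\sigma(E)=0$ by Novikov additivity.
* **Spin.** Spin structures on $Q$ correspond to quadratic forms $q$ on $H_1(Q;\mathbb Z/2)$ [Jo], and a twist about a curve with $q=1$ preserves $q$. Take $q=1$ on the basis $A_1,B_1,A_2,B_2$. A product spin structure with this $q$ on the fiber matches across the cuts, so $E$ is spin.
* **A surface of square zero.** Since $f_i$ is the identity near $B_i$, the diagonal survives as a symplectic section $S$ of square $-2$. Let $F$ be the fiber over $o$. The smoothing $\Sigma$ of $S\cup F$ is symplectic, of genus four and square zero.
* **Two tori.** Let $T=B_1\times B_2$, in the coordinates of the near side of the cut. Let $T'=A_1\times A_2$, which closes up because $f_1$ fixes $A_2$. These are Lagrangian tori. They miss $S\cup F$ and meet each other transversally in one point.

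Define $E^*,S^*,F^*,\Sigma^*$ in the same way, exchanging $\alpha$ with $\beta$ and $A$ with $B$ throughout.

Each of $S,F,S^*,F^*$ is a copy of $Q$, with the node at $o$. Identify $\Sigma$ with $\Sigma^*$ by sending $S$ to $F^*$ and $F$ to $S^*$ by the identity of $Q$, and by using $(z,w)\mapsto(w,z)$ on the smoothing annulus. Let $C$ be the fiber sum of $E$ and $E^*$ along these surfaces.

Then $C$ is spin and symplectic, with $e=4+4+12=20$ and $\sigma=0$. By Lemma 2, the tori $T,T'\subset C$ can be made symplectic with $T\cdot T'=1$. It remains to prove that
$$G=\pi_1\bigl(C\setminus(T\cup T')\bigr)$$
is trivial.

### Proof that $G$ is trivial

Let $\Gamma\subset G$ be the image of $\pi_1(\partial\nu\Sigma)$, based over the smoothing annulus. The meridian $\mu$ of $\Sigma$ is central in $\Gamma$. Put $\overline\Gamma=\Gamma/\langle\mu\rangle$.

**Step 1: generators of $\overline\Gamma$.** Let $W\subset E$ be the union of the fibers over a small disk about $o$ and a thin disk bundle about $S$. It misses $T\cup T'$, and we may assume that it contains $\nu\Sigma$.

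The space $W\setminus\nu\Sigma$ consists of three pieces: annulus bundles over the punctured surfaces $S$ and $F$, and the exterior of the smoothing annulus in a ball. The group of the last piece is generated by $\mu$. By van Kampen's theorem, $\pi_1(\partial\nu\Sigma)$ therefore maps onto $\pi_1(W\setminus\nu\Sigma)$. Killing $\mu$ in the latter group gives $\pi_1(W)=\pi_1(S)*\pi_1(F)$. Consequently:

> Every based loop in $W\setminus\nu\Sigma$ represents an element of $\Gamma$, and its image in $\overline\Gamma$ depends only on its class in $\pi_1(S)*\pi_1(F)$.

We may move the base point within the third piece, since any two paths there differ by a power of $\mu$.

For $x\in\pi_1(Q)$, write $\hat x\in\overline\Gamma$ for its copy in $S$, and simply $x$ for its copy in $F$. The eight elements $\alpha_i,\beta_i,\hat\alpha_i,\hat\beta_i$ generate $\overline\Gamma$. The same discussion applies in $E^*$, where the hatted letters lie in the fiber and the unhatted letters lie in the section.

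**Step 2: relations from $E$.** For $\{i,j\}=\{1,2\}$, we claim that the following hold in $\overline\Gamma$:
$$\hat\beta_i^{-1}\beta_i\hat\beta_i=\beta_i,\qquad
\hat\alpha_i^{-1}\alpha_i\hat\alpha_i=f_i(\alpha_i),\qquad
\hat\alpha_i^{-1}\beta_j\hat\alpha_i=f_i(\alpha_i^{-1}\beta_j\alpha_i).\tag{$*$}$$

The space $E\setminus\operatorname{int}W$ is a bundle whose base and fiber are each $Q$ with one hole. Put the base point on its corner torus. Take a loop $y$ in the fiber through the base point, and carry it around a loop $x$ in the base, keeping its base point on the boundary of the fiber. The base point traces a loop in $\partial W$ representing $\hat x$. The initial and final fiber loops also lie in $\partial W$. By Step 1, we only need the class of the final loop in the closed fiber.

In product coordinates, the hole in the fiber moves along $x$. Let it push the loop $y$ by an isotopy supported near $x$. Once the hole is filled in, this just gives $y$ a tail running along $x$.

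* If $x=\beta_i$, no cut is crossed, and the loop returns as $x^{-1}yx$.
* If $x=\alpha_i$, then $f_i$ is applied at the cut. Since $f_i$ fixes the part of $\alpha_i$ after the cut, the loop returns as $f_i(x^{-1}yx)$.

Taking $(x,y)=(\beta_i,\beta_i)$, $(\alpha_i,\alpha_i)$ and $(\alpha_i,\beta_j)$ gives $(*)$, provided these homotopies miss $T\cup T'$. We check this for each base loop.

* Over $\alpha_2$ and $\beta_2$ there are no points of $T\cup T'$.
* Over $\beta_1$, the set $T\cup T'$ is the curve $A_2$ in one fiber. The moving loop stays near $\beta_1$, so it misses $A_2$.
* Over $\alpha_1$, the set $T\cup T'$ is the curve $B_2$ in the fiber at the cut, before $f_1$ is applied. At that moment the moving loop lies near $\alpha_1\cup\beta_2$, so it misses $B_2$.

**Step 3: $\Gamma$ is trivial.** The loop $\alpha_i$ crosses $B_i$ once and misses $A_j$. So $f_i(\alpha_i)$ is $\alpha_i$ times a conjugate of $\beta_i^{\pm1}$. Likewise, $f_i(\beta_j)$ is $\beta_j$ times a conjugate of $\alpha_j^{\pm1}$.

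Hence $(*)$ gives the first row below, for $i=1,2$. The second row is the same statement for $E^*$, obtained by exchanging $\alpha$ with $\beta$ and hatted with unhatted letters.
$$
\begin{array}{llll}
E:\quad & [\hat\beta_i,\beta_i]=1,\qquad & [\hat\alpha_i,\alpha_i]=1\ \Rightarrow\ \beta_i=1,\qquad & \beta_i=1\ \Rightarrow\ \alpha_i=1;\\[4pt]
E^*:\quad & [\alpha_i,\hat\alpha_i]=1, & [\beta_i,\hat\beta_i]=1\ \Rightarrow\ \hat\alpha_i=1, & \hat\alpha_i=1\ \Rightarrow\ \hat\beta_i=1.
\end{array}
$$
The first entry of each row starts the chain of implications in the other row. So all eight generators vanish, and $\overline\Gamma=1$.

Thus $\Gamma=\langle\mu\rangle$ is abelian. But $\mu$ is the boundary of a holed fiber in $\partial W$, so it is a product of commutators in $\Gamma$. Hence $\Gamma=1$.

**Step 4: $G$ is trivial.** The complement of $A_1\cup B_1$ in the holed base is connected. So a loop in a holed fiber over this complement can be moved into $\partial W$ without meeting $T\cup T'$. By Step 3, every such loop is trivial in $G$.

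Shifting $A_1$ to a parallel curve in the base gives a copy of $T'$ that misses $T'$ and meets $T$ once. A meridian of $T$ is therefore the commutator of two loops on this punctured torus. One of them is a fiber loop of the kind just described, so the meridian is trivial. Shifting $B_1$ shows in the same way that the meridian of $T'$ is trivial. Hence $G=\pi_1(C)$.

Finally, the group of the bundle $E\setminus\operatorname{int}W$ is generated by fiber loops and lifts of base loops, all of which can be taken in $\partial W$. By Step 1, $\pi_1(\partial\nu\Sigma)$ then maps onto $\pi_1(E\setminus\nu\Sigma)$. The same holds for $E^*$. So $\pi_1(C)$ is the image of $\Gamma$, which is trivial. This proves Proposition 8. ∎

## 5. Proof of Theorem 1

Indefinite even unimodular forms are classified by rank and signature. So, for $b\ge1$, a 4-manifold with finite fundamental group and even form has intersection form $a(-E_8)\oplus bH$ exactly when $\sigma=-8a$ and $e=2+8a+2b$. Applying Proposition 6 to the two blocks gives the following values, for all $m,n\ge0$.

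| Block | $(e,\sigma)$ of the block | $a$ | $b$ |
|---|---|---|---|
| Proposition 7 | $(24,-16)$ | $m+2$ | $2a-1+n$ |
| Proposition 8 | $(20,0)$ | $m$ | $2a+9+n$ |

These are exactly the two ranges in Theorem 1. Taking $\epsilon=1$ gives the non-spin manifolds. If $a$ is even, then $m$ is even, and $\epsilon=0$ gives the spin manifolds. Reversing the orientation replaces $-E_8$ by $E_8$. (The universal cover is symplectic for the original orientation.) ∎
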